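# Deterministic strategyproof location of three or more facilities admits no bounded approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lu, Sun, Wang and Zhu (2010) asked whether a deterministic strategyproof mechanism can locate $k\ge3$ facilities with a bounded approximation ratio. Fotakis and Tzamos ruled out anonymous mechanisms on the line and left the general case open. We show that no such mechanism exists, for every $k\ge3$ and every number of agents $n\ge k+1$. A strategyproof mechanism cannot even guarantee that its cost tends to zero when the optimal cost does. The result holds on the line, on segments, on the circle and on every network. Following Peters's method for committee elections, we reduce to three facilities and four agents, and from there to a small unsatisfiable set of propositional constraints.

## 1. The problem and the results

There are $n$ agents in a metric space $(M,d)$. A deterministic **$k$-facility mechanism** $f$ maps each profile of reports $x=(x_1,\dots,x_n)$ to a nonempty set $f(x)\subseteq M$ of at most $k$ facilities. An agent's cost is her distance to the nearest facility. The mechanism is **strategyproof** if
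$$d(x_i,f(x))\le d\big(x_i,f(x_i',x_{-i})\big)\qquad\text{for all }x,\ i,\ x_i'.$$
It is **anonymous** if permuting the reports never changes the outcome. Write
$$\operatorname{err}_f(x)=\max_i d(x_i,f(x)),\qquad \operatorname{opt}_k(x)=\inf_{1\le|F|\le k}\ \max_i d(x_i,F).$$

The mechanism has **bounded approximation ratio** if $\operatorname{err}_f\le C\cdot\operatorname{opt}_k$ for some $C$, which may depend arbitrarily on $n$ and $k$. Replacing the maximum cost by the total cost, or by any $\ell_p$ norm of the costs, gives the same notion.

### Previous results

On the line, the median mechanism for $k=1$ and the two-extremes mechanism for $k=2$ are strategyproof and have bounded ratio [7, 9]. Lu, Sun, Wang and Zhu [6] gave such a mechanism for $k=2$ on the circle, and asked about $k\ge3$.

The best previous result is due to Fotakis and Tzamos [3, Theorem 7.1]: for $k\ge3$, no deterministic **anonymous** strategyproof mechanism on the line has bounded ratio, even with $k+1$ agents. They posed the extension to non-anonymous mechanisms as an open problem. The survey [2] and the 2026 papers [1, 5] still state the impossibility with the anonymity assumption.

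Anonymity is a real restriction here. For two facilities, the circle mechanism of [6] and its adaptation to the line [3] both give one named agent a facility at her report, and both have bounded ratio.

Randomized mechanisms that are strategyproof in expectation can achieve a bounded ratio on the line for every $k$ [4]. For $k=3$ they can achieve a constant ratio for the total cost [1, 5].

### What is new

Say that $f$ has **vanishing error** if for every $\varepsilon>0$ there is $\delta>0$ such that
$$\operatorname{opt}_k(x)\le\delta\ \Longrightarrow\ \operatorname{err}_f(x)\le\varepsilon .$$
A bounded ratio implies vanishing error. So does any guarantee $\operatorname{err}_f\le C\cdot\operatorname{opt}_k^{\alpha}$ with $\alpha>0$.

**Theorem 1.** *Let $k\ge3$ and $n\ge k+1$. Let $M$ be a metric space with an open subset $I$ that is isometric to a nonempty open interval of $\mathbb R$. Then no deterministic strategyproof $k$-facility mechanism for $n$ agents has vanishing error. This holds even if reports are restricted to $I$ while facilities may lie anywhere in $M$.*

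The theorem removes anonymity, weakens the approximation requirement, and needs only an arbitrarily short interval of reports. It applies to the circle and to every network, by taking $I$ inside an edge.

The case $n\le k$ is trivial, so the question on the line now has a complete answer:

> A deterministic strategyproof $k$-facility mechanism for $n$ agents on the line with bounded approximation ratio exists if and only if $k\le2$ or $n\le k$.

Section 6 derives a version for finite grids and shows that a bounded ratio becomes possible with extra facilities.

### Method and credit

Peters [8] proved that weak forms of proportionality, strategyproofness and efficiency are incompatible in committee elections, without assuming anonymity. He reduces to an instance with three seats and four candidates, by copying voters and by adding voters who each use up one seat. He then encodes that instance in propositional logic and extracts a small unsatisfiable core.

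We follow the same plan, with vanishing error in the role of proportionality. The reductions transfer directly (Section 2). The difficulty is that our base case has a continuum of profiles. In Sections 3 and 4 we extract eight three-valued variables from any hypothetical mechanism. In Section 5 we show that they satisfy 24 constraints, which we refute by hand.

The option-set facts in Lemma 3 and the agent-copying argument are standard [3, 6]. Lemma 4 adapts the thresholds for well-separated instances in [3], which build on Moulin [7]. Section 4 proves a local analogue of the "partial dictator" theorem of [3] for three agents and two facilities. That theorem does not apply directly, because fixing one of our four agents need not leave a two-facility mechanism. All proofs below are self-contained.

## 2. Reduction to four agents and three facilities

Let $X=[-1,2]$.

**Proposition 2 (base case).** *No strategyproof mechanism for four agents with reports in $X$, opening at most three facilities in $\mathbb R$, has the following property.*

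**(V)** *For every $\varepsilon>0$ there is $\delta(\varepsilon)>0$ such that, whenever two agents' reports are within $\delta(\varepsilon)$ of each other, every report is within $\varepsilon$ of a facility.*

**Proof of Theorem 1 from Proposition 2.** Suppose $f$ is strategyproof and has vanishing error.

*Copying an agent.* Define
$$g(x_1,\dots,x_{k+1})=f(x_1,\dots,x_k,x_{k+1},\dots,x_{k+1}).$$
Then $g$ has vanishing error, and agents $1,\dots,k$ cannot manipulate it. To treat agent $k+1$, change her copies from $x_{k+1}$ to a false report one at a time. By strategyproofness of $f$, no step decreases the distance from $x_{k+1}$ to the nearest facility. So $g$ is strategyproof.

*Using up facilities.* Choose a point of $I$ as the origin. Rescale the metric so that $I$ contains $[-10,10k]$ and also contains the ball of radius $3$ in $M$ around the origin. Choose $\eta\in(0,1]$ such that $\operatorname{opt}_k\le\eta$ implies $\operatorname{err}_g\le1$.

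Fix $k-3$ agents at $10,20,\dots,10(k-3)$, and let the other four report in $Y=[0,\eta]$. Every such profile has $\operatorname{opt}_k\le\eta$, so every agent has a facility within distance $1$. The fixed agents therefore use $k-3$ distinct facilities, all at distance at least $8$ from $Y$.

Let $h$ output only those facilities of $g$ that are within distance $1$ of $Y$. There are between one and three of them, and they lie in $I$. Discarding the others leaves the truthful costs of the four agents unchanged and cannot lower the cost of a misreport. Hence $h$ is strategyproof.

If two of the four reports are within $\delta$ of each other, the full profile has $\operatorname{opt}_k\le\delta$. Hence $h$ satisfies (V). Mapping $Y$ affinely onto $X$ contradicts Proposition 2. ∎

In Sections 3–5 we assume that $f$ is a counterexample to Proposition 2. We may take $\delta$ to be nondecreasing with $\delta(\varepsilon)\le\varepsilon$, by using half the supremum of the admissible values in $(0,\varepsilon]$.

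An agent is **served** if there is a facility exactly at her report. By (V), all agents are served whenever two reports coincide.

## 3. Two nearby agents

**Lemma 3.** *Fix the reports of all agents but one, and let $F(p)$ be the outcome when that agent reports $p\in X$.*

*(a) If $z\in F(p)\cap X$, then $z\in F(z)$. That is, an agent who moves to any open facility is served there.*

*(b) If $z$ is a point of $F(p)$ nearest to $p$, then $z\in F(p')$ for every $p'\in X$ between $p$ and $z$.*

*(c) Suppose the agent is served when she reports $y$ but not when she reports $z$. Then there is $b\ne z$ in the closed interval between $z$ and $y$ such that $b\in F(p)$ for all $p$ between $z$ and $b$ that are sufficiently close to $b$.*

**Proof.** Let $O=\bigcup_{p\in X}F(p)$. Strategyproofness says that $d(p,F(p))=d(p,O)$ for all $p\in X$. This gives (a). It also shows that $O\cap X$ is closed, since $d(p,O)=0$ implies $p\in F(p)$.

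In (b), if $p'\ne p$, then $z$ is the unique point of $O$ nearest to $p'$.

In (c), we have $y\in O$ and $z\notin O$. Let $b$ be the point of $O$ between $z$ and $y$ that is closest to $z$. For $p$ strictly between $(z+b)/2$ and $b$, the unique point of $O$ nearest to $p$ is $b$. ∎

Part (a) is the analogue of the ban on free riding in [8]. It applies even when the facility at $z$ was opened for somebody else.

A **context** fixes two named agents at distinct points $s,t\in(-1,2)$. Its **components** are the three open intervals that form $(-1,2)\setminus\{s,t\}$. For a closed interval $K$ inside a component, put
$$\gamma=\min\{|s-t|,\ d(s,K),\ d(t,K)\}.$$
Call $K$ **short for $\{s,t\}$** if its length is at most $\delta(\gamma/4)$. Closed subintervals of short intervals are short. Every point of a component lies in the interior of a short interval.

Suppose the other two agents report in a short interval $K$. By (V), all four agents have a facility within $\gamma/4$. The context agents use two distinct facilities, each at distance at least $3\gamma/4$ from $K$. The third facility is within $\gamma/2$ of every point of $K$. We conclude:

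**(S)** *Two agents who report in a short interval $K$ have the same unique nearest facility, and no other facility lies in $K$. In particular, if their reports differ, they are not both served.*

**Lemma 4 (thresholds).** *Fix a context, a component $J$, and an ordering $(i,j)$ of the other two agents. There is a unique $\pi\in\overline J$ with the following property. Whenever $i$ reports $p$, $j$ reports $q\ge p$, and $[p,q]\subset J$ is short, their common facility is at $\operatorname{med}(p,q,\pi)$.*

We call $\pi$ the **threshold of $(i,j)$ in $J$**. For a short interval $[p,q]$ with $p<q$, the lemma gives
$$i\text{ is served}\iff \pi\le p,\qquad\qquad j\text{ is served}\iff\pi\ge q. \tag{1}$$

**Proof.** Write $\varphi(p,q)$ for the common facility. Either agent can obtain a facility at the other's location by copying her report. So both costs are at most $q-p$, which means that $\varphi(p,q)\in[p,q]$.

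Let $[l,r]\subset J$ be short, and put $c=\varphi(l,r)$. We first show that
$$\varphi(p,q)=\operatorname{med}(p,q,c)\qquad\text{for } l\le p\le q\le r. \tag{2}$$

Keep $j$ at $r$. For $p\in[l,c]$, Lemma 3(b) gives $\varphi(p,r)=c$. In particular, $i$ is served at $c$. Suppose she is not served at some $p\in(c,r]$. Then Lemma 3(c) and (S) give points $c\le b<p'<p$ with $\varphi(p',r)=b$, contradicting $\varphi(p',r)\ge p'$. Hence $\varphi(p,r)=\max(p,c)$.

Now keep $i$ at $p$, and put $c'=\max(p,c)$. For $q\in[c',r]$, Lemma 3(b) gives $\varphi(p,q)=c'$. If $j$ were not served at some $q\in[p,c')$, Lemma 3(c) and (S) would give $q<q'<b\le c'$ with $\varphi(p,q')=b>q'$, which is impossible. Hence $\varphi(p,q)=\min(q,c')$, proving (2).

It remains to join these local descriptions. For $z\in J$, choose a short interval $[l,r]$ with $l<z<r$, and set
$$\sigma(z)=\operatorname{sgn}(\varphi(l,r)-z).$$
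Applying (2) to the intersection of two such intervals shows that $\sigma(z)$ does not depend on the choice.

Near every point of $J$, the function $\sigma$ has the form $z\mapsto\operatorname{sgn}(c-z)$. It is therefore nonincreasing on $J$, has at most one zero, and cannot pass from $+1$ to $-1$ without a zero. So $\sigma(z)=\operatorname{sgn}(\pi-z)$ for a unique $\pi\in\overline J$.

Finally, let $[p,q]$ be short with $p<q$. Then $\varphi(p,q)\in[p,q]$, and $\operatorname{sgn}(\varphi(p,q)-z)=\operatorname{sgn}(\pi-z)$ for all $z\in(p,q)$. This forces $\varphi(p,q)=\operatorname{med}(p,q,\pi)$. ∎

## 4. Three nearby agents

Throughout this section one agent, $B$, reports $1$. We call the other three agents the **trio**. For an ordering $(v,u,w)$ of the trio and a point $z\in(-1,1)$, define:

- $R_{vuw}(z)\in[z,1]$ is the threshold of $(u,w)$ in $(z,1)$, when $v$ reports $z$.
- $L_{vuw}(z)\in[-1,z]$ is the threshold of $(v,u)$ in $(-1,z)$, when $w$ reports $z$.

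Both concern the left-to-right order $v,u,w,B$. By (1), a small value of $R_{vuw}$ or a large value of $L_{vuw}$ favours the middle agent $u$.

Call the ordering $(v,u,w)$ **central** if $R_{vuw}(z)=L_{vuw}(z)=z$ for all $z\in(-1,1)$. We will show that a single equality $R_{vuw}(z)=z$ makes an ordering central, and that all central orderings have the same middle agent.

**Lemma 5 (interior thresholds).** *Name the trio $s,i,j$, and fix the report of $s$ in $(-1,1)$. Let $J\subset(-1,1)$ be a component of the context formed by $s$ and $B$. Suppose the threshold $\pi$ of $(i,j)$ in $J$ is not an endpoint of $J$. Then*
$$R_{isj}(p)\le\pi\le L_{isj}(q)$$
*for all $p<\pi<q$ sufficiently close to $\pi$.*

**Proof.** Choose a short interval $[p_0,q_0]\subset J$ with $\pi$ in its interior. Let $i$ report $p\in[p_0,\pi)$ and let $j$ report $q\in(\pi,q_0]$. By Lemma 4 there is a facility at $\pi$. Move $s$ to $\pi$. By Lemma 3(a), she is served at the profile
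$$x_i=p,\qquad x_s=\pi,\qquad x_j=q,\qquad x_B=1.$$

For fixed $p$, choose $q$ so close to $\pi$ that $[\pi,q]$ is short for $\{p,1\}$. Then (1) gives $R_{isj}(p)\le\pi$. For fixed $q$, choose $p$ so close to $\pi$ that $[p,\pi]$ is short for $\{q,1\}$. Then (1) gives $L_{isj}(q)\ge\pi$. ∎

**Windows.** For each $z_0\in(-1,1)$, make the following choices.

- Choose $\varepsilon>0$ with $[z_0-3\varepsilon,z_0+3\varepsilon]\subset(-1,1)$.
- Let $U=[\ell,r]$ be the interval of length $\delta(\varepsilon)\le\varepsilon$ centred at $z_0$.
- Choose an open interval $W\ni z_0$ whose closure lies in $(\ell,r)$ and is short both for $\{\ell,1\}$ and for $\{r,1\}$.

We call $(U,W)$ a **window** at $z_0$. The next two lemmas hold for every window.

**Lemma 6.** *Suppose the trio reports in $U$, in any left-to-right order. If $R_{vuw}(x_v)\le x_u$ or $L_{vuw}(x_w)\ge x_u$, then $u$ is served.*

**Proof.** Since $|x_v-x_w|\le\delta(\varepsilon)$, agent $u$ gets a facility within $\varepsilon$ of whatever she reports. Apply this to the reports $z_0\pm2\varepsilon$ and use Lemma 3(a). We obtain points
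$$-1<y^-<x_u<y^+<1$$
such that $u$ is served when she reports $y^-$ or $y^+$. Suppose she is not served at $x_u$.

First assume $R_{vuw}(x_v)\le x_u$, so that $x_v\le x_u$. By Lemma 3(c), there is $b\in(x_u,y^+]$ such that reports $p<b$ close to $b$ give a facility at $b$. Choose such a $p>x_u$ with $[p,b]$ short for $\{x_v,1\}$. Move $u$ to $p$, and then move $w$ to $b$. By Lemma 3(a), $w$ is served. Now (1) gives $R_{vuw}(x_v)\ge b>x_u$, a contradiction.

Next assume $L_{vuw}(x_w)\ge x_u$, so that $x_u\le x_w$. In the same way, we find $y^-\le b<p<x_u$ such that $[b,p]$ is short for $\{x_w,1\}$ and the report $p$ gives a facility at $b$. Move $u$ to $p$, and then move $v$ to $b$. Then $v$ is served, so (1) gives $L_{vuw}(x_w)\le b<x_u$, a contradiction. ∎

Let $x<z<y$ be points of $U$, and place $v,u,w$ at $x,z,y$ respectively. Lemma 6 and (1) yield two transfer rules.

**(T1)** If $R_{vuw}(x)\le z$ and $[x,z]$ is short for $\{y,1\}$, then $L_{vuw}(y)\ge z$.

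**(T2)** If $L_{vuw}(y)\ge z$ and $[z,y]$ is short for $\{x,1\}$, then $R_{vuw}(x)\le z$.

**Lemma 7.** *Let $z\in W$. If $R_{vuw}(z)\in W$, then $R_{vuw}(z)=z$. If $L_{vuw}(z)\in W$, then $L_{vuw}(z)=z$.*

**Proof.** Suppose $\pi=R_{vuw}(z)$ lies in $W$ and $\pi>z$. Lemma 5, with $s=v$ and $(i,j)=(u,w)$, gives $p\in W$ with $p<\pi$ and $R_{uvw}(p)\le\pi$.

The intervals $[z,\pi]$ and $[p,\pi]$ are short for $\{r,1\}$. Applying (T1) to the orderings $(v,u,w)$ and $(u,v,w)$ gives
$$L_{vuw}(r)\ge\pi\qquad\text{and}\qquad L_{uvw}(r)\ge\pi .$$
Place $w$ at $r$, $u$ at $z$ and $v$ at $\pi$. By Lemma 6, both $u$ and $v$ are served. This contradicts (S).

Now suppose $\pi=L_{vuw}(z)$ lies in $W$ and $\pi<z$. Lemma 5, with $s=w$ and $(i,j)=(v,u)$, gives $q\in W$ with $q>\pi$ and $L_{vwu}(q)\ge\pi$.

The intervals $[\pi,z]$ and $[\pi,q]$ are short for $\{\ell,1\}$. By (T2),
$$R_{vuw}(\ell)\le\pi\qquad\text{and}\qquad R_{vwu}(\ell)\le\pi .$$
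Place $v$ at $\ell$, $u$ at $\pi$ and $w$ at $z$. By Lemma 6, both $u$ and $w$ are served, again contradicting (S). ∎

**Lemma 8.** *If $R_{vuw}(z)=z$ for one point $z\in(-1,1)$, then $(v,u,w)$ is central.*

**Proof.** Drop the subscripts. We claim that in any window, for all $x<y$ in $W$,
$$R(x)=x\iff L(y)=y. \tag{3}$$

Suppose $R(x)=x$. Choose $t\in(x,y)$ so close to $x$ that $[x,t]$ is short for $\{y,1\}$. By (T1), $L(y)\in[t,y]\subset W$. Lemma 7 gives $L(y)=y$.

Conversely, suppose $L(y)=y$. Choose $t\in(x,y)$ so close to $y$ that $[t,y]$ is short for $\{x,1\}$. By (T2), $R(x)\in[x,t]\subset W$. Lemma 7 gives $R(x)=x$.

Since $W$ is open, any two of its points have a common point of $W$ to their right and one to their left. So (3) implies that the equalities $R(t)=t$ and $L(t)=t$, for $t\in W$, either all hold or all fail. Every point of $(-1,1)$ has a window, and $(-1,1)$ is connected. The same alternative therefore applies throughout $(-1,1)$. ∎

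**Lemma 9.** *All central orderings have the same middle agent.*

**Proof.** Fix a window. If $(v,u,w)$ is central and the trio reports in $U$, Lemma 6 shows that $u$ is served unless $x_w<x_u<x_v$. So she is served in all but at most one of the six strict orders of the trio.

Suppose two different agents $u,u'$ are middle agents of central orderings. Place them at two distinct points of $W$, in either order, and place the third agent at $\ell$ or at $r$. This gives four different strict orders. In at least two of them, both $u$ and $u'$ are served. This contradicts (S). ∎

Define $\rho(B)$ to be the common middle agent of the central orderings. If there is no central ordering, let $\rho(B)$ be any member of the trio. Any of the four agents can play the role of $B$, so this defines a map $\rho$ on the agents with $\rho(B)\ne B$.

## 5. The finite contradiction

For an ordering $(A,i,j,B)$ of all four agents, let
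$$\tau(A,i,j,B)\in[0,1]$$
be the threshold of $(i,j)$ in $(0,1)$ when $A$ reports $0$ and $B$ reports $1$.

**Lemma 10.** *Let $\tau=\tau(A,i,j,B)$. If $\tau=0$, then $\rho(B)=i$. If $0<\tau<1$, then $\rho(B)=A$.*

**Proof.** By definition, $\tau=R_{Aij}(0)$. If $\tau=0$, then $(A,i,j)$ is central by Lemma 8, so $\rho(B)=i$.

Suppose $0<\tau<1$, and take a window at $\tau$. By Lemma 5, there is $p\in W$ with $p<\tau$ and $R_{iAj}(p)\in[p,\tau]\subset W$. Lemma 7 gives $R_{iAj}(p)=p$. By Lemma 8, $(i,A,j)$ is central, so $\rho(B)=A$. ∎

The reflection $z\mapsto1-z$ preserves $X$. The reflected mechanism $f^*(x)=1-f(1-x)$ is also strategyproof and satisfies (V). Its thresholds are
$$\tau^*(B,j,i,A)=1-\tau(A,i,j,B).$$
Let $\lambda$ be the map that Section 4 associates with $f^*$. Applied to $f^*$, Lemma 10 says that $\tau(A,i,j,B)=1$ implies $\lambda(A)=j$, and that $0<\tau(A,i,j,B)<1$ implies $\lambda(A)=B$.

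Every threshold is $0$, is $1$, or lies strictly between them. Hence each of the 24 orderings $(A,i,j,B)$ satisfies
$$\rho(B)=i\quad\text{or}\quad\lambda(A)=j\quad\text{or}\quad\big(\rho(B)=A\ \text{ and }\ \lambda(A)=B\big). \tag{$\star$}$$

**Proof of Proposition 2.** We show that the constraints $(\star)$ are unsatisfiable.

*The map $\lambda$ is surjective.* Fix any agent $B$, and put $A=\rho(B)$. There are two ways to order the remaining agents as $(i,j)$. The first alternative in $(\star)$ fails for both, and the second fails for at least one. So the third holds, and $\lambda(A)=B$.

*The map $\lambda$ is not injective.* Fix any agent $B$, put $j=\rho(B)$, and let $A,A'$ be the other two agents. For the ordering $(A,A',j,B)$, the first and third alternatives fail, so $\lambda(A)=j$. The ordering $(A',A,j,B)$ likewise gives $\lambda(A')=j$.

A surjective map from a finite set to itself is injective, so we have a contradiction. This proves Proposition 2, and with it Theorem 1. ∎

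## 6. Consequences and limits

### Finite grids

The obstruction also appears on finite domains.

**Corollary 11.** *Fix $k\ge3$, $n\ge k+1$ and $C\ge1$. For all sufficiently large $m$, no deterministic strategyproof $k$-facility mechanism for $n$ agents on the grid $\{0,\frac1m,\dots,1\}$ has approximation ratio at most $C$.*

**Proof.** It suffices to treat the maximum cost, since ratio $C$ for the total cost implies ratio $nC$ for the maximum cost.

Suppose such mechanisms $f_m$ exist for infinitely many $m$. Define $g_m$ on $[0,1]^n$ by rounding each report to a nearest grid point and applying $f_m$. Rounding moves each point by at most $1/(2m)$, so
$$d(x_i,g_m(x))\le d\big(x_i,g_m(x_i',x_{-i})\big)+\tfrac1m,\qquad
\operatorname{err}_{g_m}(x)\le C\big(\operatorname{opt}_k(x)+\tfrac1m\big)+\tfrac1m .$$

Write outcomes as $k$-tuples, repeating facilities if necessary. By Tychonoff's theorem, the maps $g_m:[0,1]^n\to[0,1]^k$ have a cluster point $g$ in the topology of pointwise convergence. Each inequality above depends continuously on the outcomes at no more than two profiles. So $g$ is strategyproof and has ratio at most $C$, contradicting Theorem 1. ∎

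### Exact optimality at cost zero is achievable

Vanishing error cannot be weakened to the requirement that $\operatorname{opt}_k(x)=0$ implies $\operatorname{err}_f(x)=0$. To see this, scan the agents in a fixed order and open facilities at the first $k$ distinct reports, or at all of them if there are fewer. This rule meets the weaker requirement. It is strategyproof because an unserved agent is scanned only after all $k$ facilities have been fixed.

### Extra facilities remove the obstruction

Theorem 1 compares a mechanism with the optimum for the same number of facilities. The following simple construction shows that a larger budget changes the answer.

**Proposition 12.** *For all $k$ and $n$, there is a deterministic, anonymous, strategyproof mechanism on $\mathbb R$ that opens at most $4k$ facilities and satisfies $\operatorname{err}\le2\operatorname{opt}_k$.*

**Proof.** If there are at most $2k$ distinct reports, open a facility at each. Otherwise, for $h\in\{2^a:a\in\mathbb Z\}$, call the intervals $[th,(t+1)h)$ with $t\in\mathbb Z$ the *$h$-cells*. The number of occupied $h$-cells is nonincreasing in $h$. It exceeds $2k$ for small $h$ and is at most $2$ for large $h$. Take the smallest $h$ with at most $2k$ occupied cells. Open facilities at the leftmost and rightmost report in each occupied cell.

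Every cost is less than $h/2$. The reports can be covered by $k$ closed intervals of length $2\operatorname{opt}_k$. If $h/2\ge2\operatorname{opt}_k$, each of these intervals would meet at most two $(h/2)$-cells, contradicting the minimality of $h$. So every cost is less than $2\operatorname{opt}_k$.

For strategyproofness, consider an unserved agent. She lies strictly between the extreme reports $l<r$ of her cell, and her $(h/2)$-cell contains $l$ or $r$. The other agents alone therefore occupy more than $2k$ cells of length $h/2$. Whatever she reports, the mechanism uses cells of length at least $h$. Then $l$ and $r$ remain in a common cell, so no facility opens strictly between them. Her cost cannot decrease. ∎

### What is not settled here

Theorem 1 does not cover spaces such as the Euclidean plane, which have no open subset isometric to an interval. It also does not decide whether randomized mechanisms on the line can achieve a total-cost ratio independent of $n$ for $k\ge4$; see [1, 5].

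## References

1. H. Aziz, S. Mackenzie and M. Suzuki. Anchoring for truthfulness: The Random-Anchor Volume mechanism for multi-facility location. arXiv:2608.16550, 2026.
2. H. Chan, A. Filos-Ratsikas, B. Li, M. Li and C. Wang. Mechanism design for facility location problems: A survey. *IJCAI*, 2021. arXiv:2106.03457.
3. D. Fotakis and C. Tzamos. On the power of deterministic mechanisms for facility location games. *ACM Transactions on Economics and Computation* 2(4), 2014. arXiv:1207.0935.
4. D. Fotakis and C. Tzamos. Strategyproof facility location for concave cost functions. *Algorithmica* 76(1):143–167, 2016.
5. J. Jia. Product gap mechanisms for multi-facility location. arXiv:2608.19633, 2026.
6. P. Lu, X. Sun, Y. Wang and Z. A. Zhu. Asymptotically optimal strategy-proof mechanisms for two-facility games. *ACM EC*, 2010.
7. H. Moulin. On strategy-proofness and single peakedness. *Public Choice* 35(4):437–455, 1980.
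8. D. Peters. Proportionality and strategyproofness in multiwinner elections. *AAMAS*, 2018. Revised version on arXiv, 2021 (v3, 2024).
9. A. D. Procaccia and M. Tennenholtz. Approximate mechanism design without money. *ACM Transactions on Economics and Computation* 1(4), 2013.
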